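\documentclass[12pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage[all]{xy}
\usepackage{amssymb,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\def\ZZ{\mathbf Z}
\def\QQ{\mathbf Q}
\def\RR{\mathbf R}
\def\NN{\mathbf N}
\def\cA{\mathcal A}
\def\cB{\mathcal B}
\def\cC{\mathcal C}
\def\cD{\mathcal D}
\def\cF{\mathcal F}
\def\cH{\mathcal H}
\def\cO{\mathcal O}
\def\cY{\mathcal Y}
\def\fZ{\mathfrak Z}
\def\gp{\mathrm{gp}}
\def\et{\mathrm{\acute et}}
\def\Fr{\mathrm{Fr}}
\def\Hom{\operatorname{Hom}}
\def\Spec{\operatorname{Spec}}
\def\res{\operatorname{res}}
\def\rank{\operatorname{rank}}
\def\image{\operatorname{image}}
\def\vol{\operatorname{vol}}
\def\ext{{\textstyle\bigwedge}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
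\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title{The logarithmic monodromy pairing in all degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
To a proper, vertical, saturated, logarithmically smooth scheme over a logarithmic point of any rank, and to each degree $q$, we attach a pairing between tropical $q$-forms and tropical $q$-cycles, given by mixed volumes. It computes all $q$-fold products of monodromy operators on $H^q$, with integral coefficients, in \'etale, Betti, crystalline, and de Rham cohomology. In the projective case we prove that the resulting pairing is nondegenerate, polarized, integrally defined, and independent of the cohomology theory, including at the residue characteristic. For $q=1$ it specializes to the monodromy pairing of Grothendieck and Wise.
\end{abstract}

\maketitle

\section{Introduction}

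Let $A$ be an abelian variety with semistable reduction over a discretely valued field. If $\gamma$ lies in the inertia group, then the endomorphism $\gamma-1$ of $H^1(A,\ZZ_\ell)$ is given by a bilinear pairing between two lattices. Grothendieck showed that this pairing is defined over $\ZZ$, does not depend on $\ell$, and is made positive definite by any polarization \cite[Th\'eor\`eme~10.4]{SGA7}.

Wise \cite{Wise} obtained the pairing from the logarithmic special fiber alone. For a logarithmic abelian variety with constant degeneration over a base $S$ of any logarithmic rank, it is the pairing, valued in $\overline M_S^\gp$, that obstructs descent of the weight filtration to the underlying scheme. Its torsion, \'etale, and Betti realizations describe the monodromy. For a Jacobian it is the edge length pairing of the dual graph, and one recovers the Picard--Lefschetz formula.

These are theorems about $H^1$. Here we construct the pairing on $H^q$, for every $q$ and for logarithmically smooth families of every dimension, and prove its realization, integrality, and positivity. Edge lengths are replaced by mixed volumes.

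Let $k$ be an algebraically closed field of characteristic $p\ge0$. Let $S$ be $\Spec k$ with logarithmic structure $k^*\oplus Q$, where $Q$ is sharp, fine, and saturated, and put $P=Q^\gp$. Call $u\in P^\vee=\Hom(P,\ZZ)$ \emph{positive} if it is positive on $Q^+=Q\smallsetminus\{0\}$. By a \emph{degeneration} we mean a proper, vertical, saturated, logarithmically smooth morphism $Z\to S$. We write $H^q$ for the logarithmic cohomology of $Z$ over $S$ in any of the following realizations, with coefficient ring $\Lambda$:
\begin{itemize}
\item \'etale, with $\Lambda=\ZZ/n$ or $\ZZ_\ell$, where $n$ and $\ell$ are invertible in $k$;
\item Betti, with $\Lambda=\ZZ$, when $k=\mathbf C$;
\item crystalline, with $\Lambda=W_n(k)$ or $W=W(k)$, when $p>0$;
\item de Rham, with $\Lambda=k$, when $p=0$.
\end{itemize}
Each $u\in P^\vee$ gives a monodromy operator $N_u$ on $H^q$. In the first two cases it is $\gamma_u-1$, where $\gamma_u$ is the corresponding element of the logarithmic inertia group. In the last two it is a residue of the Gauss--Manin connection.

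The tropicalization $\fZ$ of $Z$ is glued from lattice polytopes $\sigma(u)$ that depend linearly on a positive $u$. A $q$-cell $\sigma$ therefore has a mixed volume $V_\sigma$, which lies in the group $\Gamma^qP$ of symmetric $q$-linear integral forms on $P^\vee$. Writing $\Omega^q(\fZ,\Lambda)$ for the $q$-forms on $\fZ$ that are constant on each cell, we have natural maps
\[
H^q(\fZ,\Lambda)\xrightarrow{\ \iota\ }H^q\xrightarrow{\ \res\ }\Omega^q(\fZ,\Lambda).
\]

\begin{theorem}\label{thm:A}
Let $Z\to S$ be a degeneration. In each realization, for all $u_1,\dots,u_q\in P^\vee$ and $\alpha\in H^q$,
\[
N_{u_1}\cdots N_{u_q}\,\alpha=\pm\,\iota\bigl[\,\sigma\mapsto V_\sigma(u_1,\dots,u_q)\,(\res\alpha)_\sigma\,\bigr].
\]
\end{theorem}

Let $Y_q=\Hom(H^q(\fZ,\ZZ),\ZZ)$ be the lattice of tropical $q$-cycles up to homology. Let $X^q\subset\Omega^q(\fZ,\ZZ)$ be the lattice of \emph{balanced} forms, defined in Section~\ref{sec:pairing} by the vanishing of intersection numbers. The \emph{logarithmic monodromy pairing in degree $q$} is
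\begin{equation}\label{eqn:pairing}
X^q\times Y_q\to\Gamma^qP,\qquad \langle\omega,y\rangle=\sum_\sigma y_\sigma\,\omega_\sigma\,V_\sigma .
\end{equation}

\begin{theorem}\label{thm:B}
Let $Z\to S$ be a projective degeneration.
\begin{enumerate}[label=(\roman*)]
\item An ample line bundle $L$ determines an injection $\lambda_L:X^q\to Y_q$ with finite cokernel. For all positive $u_1,\dots,u_q$, the form $\langle\omega,\lambda_L\omega'\rangle(u_1,\dots,u_q)$ on $X^q$ is symmetric and positive definite.
\item There are subgroups of finite index $X_\circ\subset X^q$ and $Y_\circ\subset Y_q$ with the following property. In every realization with $\Lambda=\ZZ_\ell$, $\ZZ$, $W$, or (in characteristic zero) $k$, the image of $\res$ is $X_\circ\otimes\Lambda$, and the image of the transpose $\iota^\vee:\Hom_\Lambda(H^q,\Lambda)\to Y_q\otimes\Lambda$ is $Y_\circ\otimes\Lambda$.
\end{enumerate}
\end{theorem}

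Thus the pairing $(\alpha,\xi)\mapsto\xi(N_{u_1}\cdots N_{u_q}\alpha)$ is pulled back, along surjections, from one pairing $X_\circ\times Y_\circ\to\Gamma^qP$ that serves for all primes at once. This is Grothendieck's theorem in degree $q$. It implies that, for positive $u$, the number of Jordan blocks of $N_u$ of size $q+1$ is the Betti number $b_q(\fZ)$. It also implies Kato's logarithmic weight--monodromy conjecture in the two extreme weights (Corollary~\ref{cor:weights}). We prove nothing about that conjecture in the intermediate weights.

The pairing retains its meaning as an obstruction to descent. In the \'etale and Betti realizations, $H^q$ has a filtration with $q+1$ graded pieces on which inertia acts trivially, that is, which descend to the underlying scheme. It has one with $q$ such pieces exactly when the operators in Theorem~\ref{thm:A} all vanish. For a family over a general base the theorems apply to each geometric fiber, so no hypothesis of constant degeneration is needed.

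Theorem~\ref{thm:A} rests on an identity for mixed volumes, proved in Section~\ref{sec:mixed}. The realizations occupy Sections~\ref{sec:torsion}--\ref{sec:crys}. In the crystalline and de Rham cases we obtain more, namely a formula for any product of monodromy operators on the whole complex (Theorem~\ref{thm:crys}). We also treat Kummer flat cohomology with coefficients in $\mu_n$, for arbitrary $n$, though only in degree one. Theorem~\ref{thm:B} is proved in Sections~\ref{sec:pairing} and~\ref{sec:integrality}. In Section~\ref{sec:PL} we recover Wise's pairing for curves and logarithmic abelian varieties.

The closest earlier work is that of Achinger and Ogus \cite{AO}. They express the monodromy on the graded pieces of the nearby cycle complex as cup product with a logarithmic extension class. They do this in the Betti realization, sketch the \'etale case, and leave the $p$-adic case open. Their theorem is Lemma~\ref{lem:AO} below. What we add is the evaluation of the iterated class by mixed volumes, the crystalline formula, and Theorem~\ref{thm:B}. The same extension class appears as the radiance obstruction in \cite{GS} and as the eigenwave in \cite{MZ}. The idea that volumes should replace edge lengths appears in Helm and Katz \cite{HelmKatz}, for the middle cohomology of one-parameter degenerations.

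Some cases of nondegeneracy are known. For one-parameter degenerations over $\mathbf C$, maximal Jordan blocks are counted by Hodge theory; see \cite{DS}. For strictly semistable $Z$, the case $q=\dim Z$ can be read from the weight spectral sequence, and the case $q=1$ is, to our knowledge, due to Kajiwara. If $Z$ is the special fiber of a projective semistable family, one can reduce to the middle degree by the Lefschetz theorems on the generic fiber. We assume no smoothing. For strictly semistable $Z$ without a smoothing, Nakkajima derives the equivalence of $N^q=0$ and $b_q(\fZ)=0$ from Kato's conjecture \cite[Corollary~3.7]{Nkk26}; here it is unconditional.

\subsection*{Conventions}
Logarithmic structures are fine, saturated, and defined on the \'etale site. Saturated morphisms are in particular integral. We fix compatible roots of unity and omit Tate twists, except where Frobenius acts. In formulas for monodromy operators, $\pm$ is a sign depending only on the degree and on one's conventions for the realization.

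\section{Logarithmic degenerations}\label{sec:trop}

Let $Z\to S$ be a degeneration, and put $\cA=\overline M_Z^\gp$ and $\cF=\cA/P$. Let $z$ be a geometric point of $Z$ and let $R=\overline M_{Z,z}$. We use the following standard consequences of logarithmic smoothness and saturation \cite[I.4.8, IV.3.3]{Ogus}, \cite{Tsuji}. The group $\cF_z=R^\gp/P$ is free. Near $z$ there is a strict smooth morphism
\[
Z\to\Spec k[R]/(Q^+).
\]
The monomials that survive in this ring are those lying in a face $F\subset R$ with $F\cap Q=0$. If $F$ is maximal among such faces, then $Q\to R/F$ is an isomorphism, so $F$ defines a retraction $v:R\to Q$.

For positive $u$, set
\[
\sigma_z(u)=\{\phi\in\Hom(R,\RR_{\ge0}) : \phi|_Q=u\}.
\]
It is bounded because $Z$ is vertical. Its faces $\tau$ correspond to the faces $F_\tau\subset R$ with $F_\tau\cap Q=0$, and its vertices are the lattice points $uv$. Its normal fan does not depend on $u$, and hence $\sigma_z(u+u')=\sigma_z(u)+\sigma_z(u')$.

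A face $\tau$ has tangent lattice $T_\tau=\Hom(R^\gp/(P+F_\tau^\gp),\ZZ)$. An orientation of $\tau$ is a generator $e_\tau$ of the top exterior power of $T_\tau$. The preimage $Z_\tau$ of $\Spec k[F_\tau]$ in the chart is normal, of codimension $\dim\tau$. We call it a \emph{branch}.

Let $\nu:Z^{(j)}\to Z$ be the normalization of the locus where $\cF$ has rank at least $j$. \'Etale locally on $Z$, it is the disjoint union of the branches of codimension $j$. Its connected components index the \emph{$j$-cells} $\sigma$ of $\fZ$, and we denote them also by $Z_\sigma$. The tangent lattices form a local system $T$ on $Z^{(j)}$. Its monodromy is finite, because it comes from automorphisms of a sharp fine monoid.

Put $\cC^j=\nu_*\ext^jT$, and identify the rank one system $\ext^jT$ with its dual. Then $\cC^\bullet$ is a complex of \'etale sheaves whose stalk at $z$ is the cellular cochain complex of $\sigma_z$. In particular it is a resolution of $\ZZ$. We write $\delta$ for its differential and define
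\[
H^q(\fZ,\Lambda)=H^q\bigl(\Gamma(Z,\cC^\bullet\otimes\Lambda)\bigr).
\]
When the local systems $T$ are constant, this is the cellular cohomology of the space glued from the polytopes. There is a natural map
\begin{equation}\label{eqn:cell}
H^q(\fZ,\Lambda)\to H^q(Z_\et,\Lambda).
\end{equation}
It is an isomorphism for $\Lambda=\QQ$. Indeed, the constant sheaf $\QQ$ has no higher \'etale cohomology on a normal noetherian scheme, and this applies to the orientation covers of the $Z^{(j)}$.

Define $\Omega^q(\fZ,\Lambda)=\Gamma(Z,\ext^q\cF\otimes\Lambda)$. An element is a family of sections of $\ext^qT^\vee\otimes\Lambda$ over the $Z^{(j)}$, compatible with restriction to faces. These conditions form a finite system of linear equations with integer coefficients. Consequently $\Omega^q(\fZ,\Lambda)=\Omega^q(\fZ,\ZZ)\otimes\Lambda$ for torsion-free $\Lambda$, and $\Omega^q(\fZ,-)$ commutes with the inverse limits defining $\ZZ_\ell$ and $W$. For an oriented $q$-dimensional face $\sigma$ we write $\omega_\sigma=\omega(e_\sigma)$.

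We call $Z$ \emph{strictly semistable} if $Q=\NN$, every $\sigma_z(1)$ is a unimodular simplex, and every nonempty intersection of irreducible components is smooth and connected. Then $\fZ$ is the dual simplicial complex. On a unimodular simplex, both $q$-forms and $q$-cocycles are freely determined by their values on the $q$-faces through one vertex. So in this case $\omega\mapsto(\omega_\sigma)$ gives a resolution
\begin{equation}\label{eqn:ssres}
0\to\ext^q\cF\to\cC^q\to\cC^{q+1}\to\cdots.
\end{equation}

\section{Mixed volumes}\label{sec:mixed}

Let $\sigma$ be a face of dimension $j$. For positive $u_1,\dots,u_j$, let $V_\sigma(u_1,\dots,u_j)$ be the mixed volume of $\sigma(u_1),\dots,\sigma(u_j)$ with respect to the lattice $T_\sigma$. We normalize it by
\[
V_\sigma(u,\dots,u)=j!\,\vol\sigma(u).
\]
It is a positive integer, symmetric and additive in each argument. Since positive elements generate $P^\vee$, it extends to $V_\sigma\in\Gamma^jP$. For a vertex $V_\sigma=1$, and for an edge $V_\sigma\in P$ is its length.

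Given any $u\in P^\vee$, push out $\cA$ along $u$ to obtain an extension
\[
0\to\ZZ\theta\to\cA_u\to\cF\to0 .
\]
The dual of the generic stalk of $\cA_u$ along the branch $Z_\tau$ is
\[
\widetilde T_\tau=\{(\phi,a)\in\Hom(R^\gp/F_\tau^\gp,\ZZ)\times\ZZ : \phi|_P=au\}.
\]
The map $(\phi,a)\mapsto a$ is surjective with kernel $T_\tau$. If $\tau$ is oriented, put $\tilde e_\tau=(\phi,1)\wedge e_\tau$. This does not depend on $\phi$.

\begin{lemma}\label{lem:key}
Let $\sigma$ be an oriented face of dimension $j\ge1$, and give its facets $\tau$ the boundary orientation. For all $u_1,\dots,u_{j-1},u\in P^\vee$ we have, in $\ext^j\widetilde T_\sigma$,
\[
\sum_\tau V_\tau(u_1,\dots,u_{j-1})\,\tilde e_\tau=V_\sigma(u_1,\dots,u_{j-1},u)\,e_\sigma .
\]
\end{lemma}

\begin{proof}
Let $n_\tau\in T_\sigma^\vee$ be the primitive outer normal of $\tau$, so that $w\wedge e_\tau=n_\tau(w)e_\sigma$ for $w\in T_\sigma$. Choose a vertex $v$ of $\sigma$ and a vertex $v_\tau$ of each $\tau$. For positive arguments, Minkowski's relation and the facet recursion for mixed volumes \cite[\S5.1]{Schneider} read
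\begin{gather*}
\sum_\tau V_\tau(u_1,\dots,u_{j-1})\,n_\tau=0,\\
\sum_\tau V_\tau(u_1,\dots,u_{j-1})\,n_\tau(uv_\tau-uv)=V_\sigma(u_1,\dots,u_{j-1},u).
\end{gather*}
By multilinearity they hold for all arguments. Now write
\[
\tilde e_\tau=(uv,1)\wedge e_\tau+(uv_\tau-uv)\wedge e_\tau .
\]
By the first relation, the first terms contribute zero to the sum in the lemma. By the second relation, the second terms contribute its right side.
\end{proof}

We will apply this lemma to two different complexes, so we isolate what they have in common. A \emph{system of forms} consists of a bounded complex $K$ of \'etale sheaves on $Z$ and, for each $u\in P^\vee$, an exact sequence of complexes
\begin{equation}\label{eqn:system}
0\to K[-1]\xrightarrow{\theta\wedge}\widetilde K_u\to K\to0 .
\end{equation}
In addition, each branch $Z_\tau$ carries a quotient of this sequence, with terms $K_\tau$ and $\widetilde K_{u,\tau}$. These quotients are compatible with \'etale localization, and the quotient for $\sigma$ factors through the one for $\tau$ when $\tau\subset\sigma$. We require two properties.
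\begin{enumerate}[label=(\alph*)]
\item The complexes $\cB^j=\bigoplus_{\dim\tau=j}K_\tau\otimes\ext^jT_\tau$, with the cellular differential $\delta$, form a resolution $0\to K\to\cB^0\to\cB^1\to\cdots$.
\item Each $x=(\phi,a)\in\widetilde T_\tau$ acts on $\widetilde K_{u,\tau}$ by an operator $i_x$ of degree $-1$. It is additive in $x$, is compatible with localization and with inclusions $\tau\subset\sigma$, and satisfies
\[
i_x^2=0,\qquad i_xd+di_x=0,\qquad i_x(\theta\wedge\beta)=a\beta-\theta\wedge i_x\beta .
\]
The induced action of $T_\tau$ on $K_\tau$ does not depend on $u$.
\end{enumerate}
We put $i_{x_1\wedge\dots\wedge x_j}=i_{x_j}\cdots i_{x_1}$. Let $\partial_u:K\to K$ be the connecting morphism of \eqref{eqn:system} in the derived category.

\begin{proposition}\label{prop:formal}
For $u_1,\dots,u_j\in P^\vee$, the formula
\[
\rho_j(\beta)=\bigl(V_\sigma(u_1,\dots,u_j)\,i_{e_\sigma}\beta\bigr)_{\dim\sigma=j}
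\]
defines a map of complexes $K\to\cB^j_{\rm cl}[-j]$, where $\cB^j_{\rm cl}=\ker(\delta:\cB^j\to\cB^{j+1})$. The composition
\[
K\xrightarrow{\rho_j}\cB^j_{\rm cl}[-j]\subset\operatorname{Tot}\cB^\bullet\simeq K
\]
equals $\pm\,\partial_{u_1}\cdots\partial_{u_j}$.
\end{proposition}

\begin{proof}
The map $\rho_0$ is the identification $K=\cB^0_{\rm cl}$. For $j\ge1$, define $\tilde\rho_j:\widetilde K_{u_j}\to\cB^{j-1}[-j]$ by
\[
\tilde\rho_j(\beta)=\bigl(V_\tau(u_1,\dots,u_{j-1})\,i_{\tilde e_\tau}\beta\bmod\theta\bigr)_{\dim\tau=j-1}.
\]
By (b), both $\rho_j$ and $\tilde\rho_j$ are maps of complexes, and $\tilde\rho_j(\theta\wedge\beta)=\rho_{j-1}(\beta)$. By Lemma~\ref{lem:key}, $\delta\tilde\rho_j(\beta)=\rho_j(\beta\bmod\theta)$. Hence $\rho_j$ takes values in $\cB^j_{\rm cl}$, and we have a commutative diagram with exact rows:
\[
\xymatrix{
0\ar[r]&K[-1]\ar[r]\ar[d]^{\rho_{j-1}}&\widetilde K_{u_j}\ar[r]\ar[d]^{\tilde\rho_j}&K\ar[r]\ar[d]^{\rho_j}&0\\
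0\ar[r]&\cB^{j-1}_{\rm cl}[-j]\ar[r]&\cB^{j-1}[-j]\ar[r]&\cB^j_{\rm cl}[-j]\ar[r]&0
}
\]
If $\epsilon_j$ is the connecting morphism of the lower row, then $\rho_{j-1}\partial_{u_j}=\epsilon_j\rho_j$. By induction, $\partial_{u_1}\cdots\partial_{u_j}=\epsilon_1\cdots\epsilon_j\rho_j$. Up to sign, $\epsilon_1\cdots\epsilon_j$ is the inclusion of $\cB^j_{\rm cl}[-j]$ in the resolution.
\end{proof}

\section{The logarithmic monodromy pairing}\label{sec:pairing}

Let $\kappa_u:\ext^j\cF\to\ext^{j-1}\cF[1]$ be the class of the extension
\begin{equation}\label{eqn:koszul}
0\to\ext^{j-1}\cF\xrightarrow{\theta\wedge}\ext^j\cA_u\to\ext^j\cF\to0 .
\end{equation}

\begin{proposition}\label{prop:trop}
The map $\omega\mapsto\bigl(V_\sigma(u_1,\dots,u_q)\,\omega_\sigma\bigr)_\sigma$ sends $\ext^q\cF$ to the cocycles in $\cC^q$. The resulting morphism $\ext^q\cF\to\cC^\bullet[q]\simeq\ZZ[q]$ is $\pm\,\kappa_{u_1}\cdots\kappa_{u_q}$. The same holds after tensoring with any ring $\Lambda$.
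\end{proposition}

\begin{proof}
Apply Proposition~\ref{prop:formal} to $K=\ext^\bullet\cF\otimes\Lambda$ and $\widetilde K_u=\ext^\bullet\cA_u\otimes\Lambda$, with zero differentials. The quotients are the restrictions to the branches, and the $i_x$ are the usual contractions. Property (a) holds because $\ZZ\to\cC^\bullet$ is a homotopy equivalence on stalks.
\end{proof}

Evaluating $y\in Y_q$ on this cocycle gives the pairing \eqref{eqn:pairing}. It remains to define $X^q$.

Let $\omega\in\Omega^q(\fZ,\ZZ)$, and let $b\in\Gamma(Z,\cC^{q-1})$, viewed as a section of $\ext^{q-1}T$ on $Z^{(q-1)}$. At a point $z$ of a branch $Z_\tau$ of codimension $q-1$, the linear form $w\mapsto\omega(w\wedge b)$ is an element of $\cF_z$ that vanishes on $T_\tau$. It therefore comes from a unique element of $F_\tau^\gp$. This element is a rational function on $Z_\tau$, well defined up to a unit. We obtain a Cartier divisor $D(b,\omega)$ on $Z^{(q-1)}$.

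Let $\sigma\supset\tau$ have dimension $q$. The multiplicity of $D(b,\omega)$ along $Z_\sigma\subset Z_\tau$ is $\omega(w\wedge b)$, where $w\in T_\sigma$ satisfies $n_\tau(w)=-1$. Summing over the facets of $\sigma$ gives an equality of cycles on $Z$:
\begin{equation}\label{eqn:push}
\nu_*D(b,\omega)=-\sum_\sigma\omega_\sigma\,(\delta b)_\sigma\,\nu_*[Z_\sigma].
\end{equation}
Products such as $\omega_\sigma(\delta b)_\sigma$ do not depend on the orientation, and they vanish on cells that are not orientable.

We call $\omega$ \emph{balanced} if $D(b,\omega)$ is numerically trivial for every $b$. The balanced forms make up a saturated subgroup $X^q\subset\Omega^q(\fZ,\ZZ)$.

For the rest of this section let $L$ be an ample line bundle on $Z$, and let $w_\sigma>0$ be the degree of $Z_\sigma$ with respect to $L$. For $\omega\in X^q$, define a functional on $q$-cochains by
\[
\lambda_L(\omega):c\mapsto\sum_\sigma w_\sigma\,\omega_\sigma\,c_\sigma .
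\]
It kills coboundaries by \eqref{eqn:push}, so it defines an element of $Y_q$.

\begin{proposition}\label{prop:positive}
For positive $u_1,\dots,u_q$, the form $\langle\omega,\lambda_L\omega'\rangle(u_1,\dots,u_q)$ on $X^q$ is symmetric and positive definite. In particular, $\lambda_L$ is injective and $\rank X^q\le\rank Y_q$.
\end{proposition}

\begin{proof}
The form is $\sum_\sigma w_\sigma V_\sigma(u_1,\dots,u_q)\,\omega_\sigma\omega'_\sigma$, and its coefficients are positive. So it suffices to show that a constant $q$-form $\omega$ on a polytope is zero if it vanishes on all $q$-faces. We use induction on the dimension $m$, and may assume $m>q$. Then $\omega$ vanishes on each facet $\tau$, that is, $n_\tau\wedge\omega=0$. The $n_\tau$ span the cotangent space, so $\omega=0$.
\end{proof}

The next proof adapts the Laplacian argument for the weight--monodromy theorem over $\mathbf C$ (see \cite{GN}). In the extreme weights it needs only the Hodge index theorem for divisors, which holds in every characteristic.

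\begin{proposition}\label{prop:ss}
If $Z$ is projective and strictly semistable, then $\rank X^q=\rank Y_q$.
\end{proposition}

\begin{proof}
We may assume that $Z$ is connected of dimension $d$ and that $1\le q\le d$. Consider the integral $q$-cocycles $c$ that are orthogonal to all coboundaries for the inner product $\sum w_\sigma c_\sigma c'_\sigma$. They form a lattice of the same rank as $Y_q$. By \eqref{eqn:ssres} each of them is a form, and we show that it is balanced.

Orient all simplices, and write $[\sigma:\tau]=\pm1$ for the incidence numbers. We must show that for every $(q-1)$-simplex $\tau$ the divisor
\[
D_\tau=\sum_{\sigma\supset\tau}[\sigma:\tau]\,c_\sigma Z_\sigma
\]
on $Z_\tau$ is numerically trivial. Orthogonality says that it has degree zero with respect to $L$. If $q=d$, then $Z_\tau$ is a curve and we are done.

Suppose $q<d$. By the Hodge index theorem \cite[XIII, \S7]{SGA6}, $D_\tau^2\cdot L^{d-q-1}\le0$, with equality only if $D_\tau$ is numerically trivial. We compute the sum of these numbers. Let $\rho$ range over the $(q+1)$-simplices. The sum of the generators of $\overline M_Z$ lifts to a global section of $M_Z$, so on each $Z_\sigma$ we have the triple point formula
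\[
\sum_{\tau\subset\sigma}c_1(N_{Z_\sigma/Z_\tau})=-\sum_{\rho\supset\sigma}[Z_\rho].
\]
Thus the square terms contribute $-\sum_\rho w_\rho\sum_{\sigma\subset\rho}c_\sigma^2$.

The cross terms are indexed by ordered pairs of distinct facets $\sigma,\sigma'$ of some $\rho$, with $\tau=\sigma\cap\sigma'$. Such a pair contributes
\[
w_\rho[\sigma:\tau][\sigma':\tau]\,c_\sigma c_{\sigma'}=-w_\rho[\rho:\sigma][\rho:\sigma']\,c_\sigma c_{\sigma'} .
\]
Altogether,
\[
\sum_\tau D_\tau^2\cdot L^{d-q-1}=-\sum_\rho w_\rho\,(\delta c)_\rho^2=0 .
\]
Hence every $D_\tau$ is numerically trivial.
\end{proof}

\section{The torsion realization}\label{sec:torsion}

Let $n$ be any positive integer, possibly divisible by $p$, and suppose that $Z$ is connected. Inertia is now the group scheme $\Hom(P,\mu_n)$, so we describe the action of its points.

Let $U$ be a connected $k$-scheme of finite type. Give it the logarithmic structure $\cO_U^*\oplus\frac1nQ$, in which $\frac1nQ^+$ maps to zero. A homomorphism $g:P\to\mu_n(U)$ acts on $U$ over $S$ by multiplying $a/n$ by $g(a)$. Hence it acts on the Kummer flat cohomology of $Z_U=Z\times_SU$.

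Write $M=M_{Z_U}^\gp$. By the Kummer sequence and Kato's logarithmic Hilbert~90 \cite[\S5]{KatoII}, the group $H^1_{\rm kfl}(Z_U,\mu_n)$ is the first \'etale hypercohomology group of $M\xrightarrow{n}M$. A class $\alpha$ is thus represented by a cocycle $(m_{ij})$ in $M$ together with sections $t_i$ such that $m_{ij}^n=t_j/t_i$. The images of the $t_i$ glue to a section $\res\alpha$ of $\cF/n\cF$ on $Z_U$. A cocycle on $\fZ$ with values in $\mu_n(U)$ gives a class in $H^1_{\rm kfl}(Z_U,\mu_n)$ through \eqref{eqn:cell}, and we denote this map by $\iota$.

\begin{proposition}
Modulo classes pulled back from $U$, we have
\[
g^*\alpha-\alpha=\pm\,\iota\bigl[\,e\mapsto g(V_e)^{(\res\alpha)_e}\,\bigr],
\]
where $e$ runs over the edges of $\fZ$.
\end{proposition}

\begin{proof}
The sheaf $\overline M_{Z_U}^\gp$ is the pushout of $\cA$ and $\frac1nP$ over $P$. Let $\chi:M\to\frac1nP/P\simeq P/nP$ be the projection. Then $g$ acts on $M$ by $m\mapsto g(\chi m)\,m$.

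The sections $\chi(t_i)$ glue to a constant, which we lift to $c\in P$. So $g^*\alpha-\alpha$ is represented by $(g\chi(m_{ij}),\,g(c))$. Up to the Kummer class of $g(c)$, which comes from $U$, this is the class of the cocycle $g\chi(m_{ij})$.

Write the image of $t_i$ in $\overline M_{Z_U}^\gp$ as $a_i+c/n$ with $a_i\in\cA$. Then $a_j-a_i\equiv\chi(m_{ij})$ modulo $n\cA$. Thus $(\chi(m_{ij}))$ is the coboundary of $\res\alpha$ for the sequence
\[
0\to P/nP\to\cA/n\cA\to\cF/n\cF\to0 .
\]
Now apply Proposition~\ref{prop:trop}, with $q=1$, to the members of a basis of $P^\vee$.
\end{proof}

\section{The \'etale and Betti realizations}\label{sec:etale}

In the \'etale case take $\Lambda=\ZZ/n$. Let $\widetilde Z$ be the pro-Kummer \'etale cover of $Z$ obtained by adjoining all roots of $Q$ of order invertible in $k$, and let $\varepsilon$ be the projection from the Kummer \'etale site to the \'etale site. In the Betti case take $\Lambda=\ZZ$. Let $\widetilde Z$ be the pullback of the Kato--Nakayama space $Z^{\rm KN}$ to the universal cover of $S^{\rm KN}$, and let $\varepsilon:Z^{\rm KN}\to Z^{\rm an}$ be the projection.

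In both cases, let $\Psi$ be the derived direct image of $\Lambda$ from $\widetilde Z$ to $Z_\et$ or $Z^{\rm an}$. By definition $H^q=H^q(Z,\Psi)$. The covering group $I$ acts on $\Psi$, and $P^\vee$ is dense in $I$.

By \cite[Lemma~1.5 and Theorem~2.4]{KN}, applied to $Z$ and to its covers, cup product gives isomorphisms
\[
\ext^j\cA\otimes\Lambda\simeq\mathrm R^j\varepsilon_*\Lambda,\qquad \ext^j\cF\otimes\Lambda\simeq\cH^j:=\cH^j(\Psi).
\]
In particular, $I$ acts trivially on $\cH^j$. We define $\res$ to be the edge map $H^q\to\Gamma(Z,\cH^q)$. We define $\iota$ to be \eqref{eqn:cell} followed by the map induced by $\Lambda\to\Psi$. Write $\Psi_{\le j}$ for the canonical truncation.

The following lemma is due to Achinger and Ogus \cite[Theorem~4.2.2]{AO}. We include a proof that covers both realizations.

\begin{lemma}\label{lem:AO}
The endomorphism $N_u=\gamma_u-1$ of $\Psi_{\le j}$ factors uniquely through $\Psi_{\le j-1}$, and the following square commutes:
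\[
\xymatrix@C=40pt{
\Psi_{\le j}\ar[r]^{N_u}\ar[d]&\Psi_{\le j-1}\ar[d]\\
\cH^j[-j]\ar[r]^{\pm\kappa_u}&\cH^{j-1}[1-j]
}
\]
\end{lemma}

\begin{proof}
The factorization exists because $N_u$ is zero on $\cH^j$. It is unique because $\Hom(\Psi_{\le j},\cH^j[-j-1])=0$. Since $N_u$ is also zero on $\cH^{j-1}$, some lower arrow $\kappa'$ makes the square commute.

Let $\Psi_u$ be the fiber of $N_u:\Psi\to\Psi$. This is $\mathrm R\Gamma(\ZZ,\Psi)$, where $\ZZ$ acts through $\gamma_u$. We have an exact sequence
\begin{equation}\label{eqn:wang}
0\to\cH^{j-1}\to\cH^j(\Psi_u)\to\cH^j\to0 .
\end{equation}
Its first map is cup product with the generator $\theta$ of $H^1(\ZZ,\Lambda)$. The sequence is unchanged if we truncate $\Psi$ to degrees $j-1$ and $j$, and on that truncation $N_u$ factors through $\kappa'$. Comparing the fibers of $N_u$ and $\kappa'$ shows that the class of \eqref{eqn:wang} is $\pm\kappa'$.

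The restriction $\mathrm R\varepsilon_*\Lambda=\mathrm R\Gamma(I,\Psi)\to\Psi_u$ is multiplicative. The class of $a\in P$ in $\mathrm R^1\varepsilon_*\Lambda$ is the character of $I$ defined by $a$, so it restricts to $u(a)\theta$, up to a universal sign. As $\theta^2=0$, we obtain a map $\ext^j\cA_u\otimes\Lambda\to\cH^j(\Psi_u)$. It is a morphism of extensions from \eqref{eqn:koszul} to \eqref{eqn:wang}. Therefore $\kappa'=\pm\kappa_u$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A} in the \'etale and Betti realizations]
We have $H^q=H^q(Z,\Psi_{\le q})$. By $q$ applications of the lemma, $N_{u_1}\cdots N_{u_q}$ acts on $\Psi_{\le q}$ as the composition
\[
\Psi_{\le q}\to\ext^q\cF\otimes\Lambda[-q]\xrightarrow{\pm\kappa_{u_1}\cdots\kappa_{u_q}}\Lambda\to\Psi_{\le q}.
\]
Proposition~\ref{prop:trop} identifies the middle arrow. For $\ZZ_\ell$, pass to the limit.
\end{proof}

\section{The crystalline and de Rham realizations}\label{sec:crys}

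The cohomology sheaves of the crystalline complex are not combinatorial, so the preceding argument does not apply. Instead we show that the complex itself is a system of forms.

Let $\Lambda=W_n(k)$, and let $S_n$ be $\Spec\Lambda$ with the logarithmic structure $\Lambda^*\oplus Q$ in which $Q^+$ maps to zero. Choose an affine \'etale cover $Z^0\to Z$ and a logarithmically smooth lift $\cY^0$ of $Z^0$ over $S_n$. Let $Z^\bullet$ be the \v Cech nerve of the cover, and let $\cY^\bullet$ consist of the fiber powers of $\cY^0$ over $S_n$. Let $\cD^\bullet$ be the logarithmic divided power envelope of $Z^\bullet$ in $\cY^\bullet$.

Then $H^q$ is the cohomology of the complex
\[
K=\cO_\cD\otimes\Omega^\bullet_{\cY/S_n}
\]
on $Z^\bullet$ \cite[\S2]{HK}. Section~\ref{sec:mixed} applies on $Z^\bullet$ without change, and we suppress the simplicial index. Locally $\cD$ is the spectrum of a divided power polynomial ring over a logarithmically smooth lift \cite[Proposition~6.5]{Kato}. So it is strict and flat over $\Spec\Lambda[R]/(Q^+)$. In the de Rham case we take $\Lambda=k$, $S_n=S$, and $\cD=\cY=Z$.

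Writing $\Omega^1_{\cY/\Lambda}$ for the logarithmic differentials over $\Lambda$ with its trivial logarithmic structure, we have an exact sequence
\[
0\to\cO_\cY\otimes P\xrightarrow{d\log}\Omega^1_{\cY/\Lambda}\to\Omega^1_{\cY/S_n}\to0 .
\]
Push it out along $u$ to obtain an extension $\widetilde\Omega_u$ of $\Omega^1_{\cY/S_n}$ by $\cO_\cY\theta$. Put $\widetilde K_u=\cO_\cD\otimes\ext^\bullet\widetilde\Omega_u$, with $d\theta=0$. This gives a sequence \eqref{eqn:system}, and $N_u$ is by definition its connecting morphism. For $Q=\NN$ and $u=1$, it is the operator of \cite[3.6]{HK}.

For a branch $Z_\tau$, let $J_\tau\subset\cO_\cD$ be the ideal generated by the images of those $m\in M_\cD$ whose class $\overline m\in\overline M_\cD=\overline M_Z$ is nonzero generically along $Z_\tau$. In a chart, it is generated by the monomials in $R\smallsetminus F_\tau$. Since $dm=m\,d\log m$, the quotients $K_\tau=K/J_\tau K$ and $\widetilde K_{u,\tau}=\widetilde K_u/J_\tau\widetilde K_u$ are complexes.

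\begin{theorem}\label{thm:crys}
These data are a system of forms. Consequently, for every $j$, the endomorphism $N_{u_1}\cdots N_{u_j}$ of $K$ is represented, up to sign, by the map of complexes
\[
K\to\operatorname{Tot}\cB^\bullet,\qquad\beta\mapsto\bigl(V_\sigma(u_1,\dots,u_j)\,i_{e_\sigma}\beta\bmod J_\sigma\bigr)_{\dim\sigma=j}.
\]
\end{theorem}

\begin{proof}
By flatness, property (a) reduces to the exactness of
\[
0\to\Lambda[R]/(Q^+)\to\bigoplus_{\dim\tau=0}\Lambda[F_\tau]\to\bigoplus_{\dim\tau=1}\Lambda[F_\tau]\to\cdots.
\]
This complex is graded by the surviving monomials $r\in R$. Its part of degree $r$ is the augmented cellular cochain complex of the nonempty face of $\sigma_z$ on which $r$ vanishes. Hence it is exact.

For (b), let $x=(\phi,a)\in\widetilde T_\tau$. Define a linear form on $\widetilde\Omega_u$, with values in $\cO_\cD/J_\tau$, by
\[
df\mapsto0,\qquad d\log m\mapsto\phi(\overline m),\qquad\theta\mapsto a .
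\]
It respects the relation $dm=m\,d\log m$, because $\phi(\overline m)\ne0$ forces $m$ to map into $J_\tau$. It is compatible with the pushout because $\phi|_P=au$.

It also kills $df$ for every $f\in\cO_\cD$. Indeed, $\cO_\cD$ is generated over $\cO_\cY$ by units $m/m'$ with $\overline m=\overline m{}'$ and by divided powers, and $df^{[i]}=f^{[i-1]}df$.

Let $i_x$ be contraction with this linear form. The derivation $i_xd+di_x$ kills functions, the forms $d\log m$, and $\theta$, so it is zero. The other requirements in (b) are immediate. The last assertion is Proposition~\ref{prop:formal}.
\end{proof}

The complexes $K_\sigma$ on the branches glue to a complex on $Z^\bullet\times_ZZ^{(j)}$. We write $H^*(Z_\sigma,K_\sigma)$ for its cohomology over the component $Z_\sigma$.

\begin{lemma}\label{lem:H0}
We have $H^0(Z_\sigma,K_\sigma)=\Lambda$. The same holds on every connected finite \'etale cover of $Z_\sigma$.
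\end{lemma}

\begin{proof}
Suppose first that $\Lambda=k$. By the divided power Poincar\'e lemma, $K_\sigma\to\Omega^\bullet_{Z/S}|_{Z_\sigma}$ is a quasi-isomorphism. So $H^0$ embeds in $\Gamma(Z_\sigma,\cO)$, which is $k$ because $Z_\sigma$ is proper and integral. In general $K_\sigma$ is flat over $W_n(k)$. Filtering by powers of $p$ shows that $H^0$ has length at most $n$, and it contains $W_n(k)$. The argument for a cover is the same.
\end{proof}

For each cell $\sigma$, contraction defines a map $K_\sigma\to K_\sigma\otimes\ext^qT^\vee[-q]$. The monodromy of $T$ is finite, so by the lemma a class $\alpha\in H^q$ gives a section of $\ext^qT^\vee\otimes\Lambda$ on every $Z^{(j)}$. These sections are compatible with restriction to faces. To see this, pass to the finite \'etale cover of $Z_\sigma$ that parametrizes the faces of $\sigma$, and use the compatibility in (b). They therefore define $\res\alpha\in\Omega^q(\fZ,\Lambda)$. On a $q$-cell, $(\res\alpha)_\sigma$ is the Poincar\'e residue of $\alpha$ along $Z_\sigma$.

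We define $\iota$ by \eqref{eqn:cell} and the map $\Lambda\to K$. The ideals $J_\tau$ and the contractions are compatible with morphisms of embedding systems. Hence $\res$ and $\iota$ are independent of choices and are functorial.

\begin{proof}[Proof of Theorem~\ref{thm:A} in the crystalline and de Rham realizations]
Take $j=q$ in Theorem~\ref{thm:crys}. Up to sign, $N_{u_1}\cdots N_{u_q}\alpha$ is the image of
\[
\rho_q(\alpha)\in H^0(\cB^q_{\rm cl})=\ker\bigl(H^0(\cB^q)\to H^0(\cB^{q+1})\bigr).
\]
The map of resolutions $\cC^\bullet\otimes\Lambda\to\cB^\bullet$ extends $\Lambda\to K$. By Lemma~\ref{lem:H0}, it identifies $\Gamma(Z,\cC^j\otimes\Lambda)$ with $H^0(\cB^j)$. Under this identification $\rho_q(\alpha)$ is the cocycle in the statement, and its image in $H^q$ is given by $\iota$. For $W$, pass to the limit.
\end{proof}

\section{Nondegeneracy and integrality}\label{sec:integrality}

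In this section $Z$ is projective, and we prove Theorem~\ref{thm:B}.

\subsection{Reduction to the semistable case}

Choose a positive $u$. After two barycentric subdivisions, the polytopes $\sigma_z(u)$ glue to a rational simplicial complex. By the theorem of Knudsen, Mumford, and Waterman \cite[Chapter~III]{KKMS} (see also \cite{ALT}), it has a projective unimodular triangulation once $u$ is replaced by a multiple.

Let $Z_u$ be the base change of $Z$ along $u$ to the standard logarithmic point. The triangulation defines a logarithmic blowup $Z'\to Z_u$, with $Z'$ projective and strictly semistable. Write $\pi:Z'\to Z$ for the projection.

\begin{lemma}\label{lem:blowup}
The pullback $\pi^*$ has the following properties.
\begin{enumerate}[label=(\roman*)]
\item It is bijective on $H^q$ in the \'etale, crystalline, and de Rham realizations.
\item It gives an isomorphism $H^q(Z_\et,\QQ)\simeq H^q(Z'_\et,\QQ)$.
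\item It is injective on $\Omega^q(\fZ,\ZZ)$, and $\omega$ is balanced whenever $\pi^*\omega$ is.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The map $Z_u\to Z$ changes neither the underlying scheme, nor $\cF$, nor the relative de Rham complexes of local lifts. So it induces isomorphisms on $\Psi$ and on the crystalline and de Rham complexes.

Kummer \'etale cohomology is invariant under logarithmic blowups \cite[Theorem~6.2]{Illusie}. For the other two realizations, note that $Z'\to Z_u$ is locally pulled back from a toric modification $\pi:U'\to U$ of toric schemes flat over $\ZZ[t]$. We have $\mathrm R\pi_*\cO_{U'}=\cO_U$. By flatness this persists under the base change $\ZZ[t]\to\Lambda$, $t\mapsto0$. The logarithmic differentials of $U'$ are pulled back from $U$, so the projection formula identifies the de Rham complexes of the lifts.

(ii) Compute the stalk of $\mathrm R\pi_*\QQ$ at $z$ by the resolution $\cC^\bullet$ of $Z'$, over the strict henselization of $Z$ at $z$. The closed strata of a toric modification are normal and have connected fibers over their images. Hence the stalk is the cochain complex of a triangulation of $\sigma_z(u)$, and $\mathrm R\pi_*\QQ=\QQ$.

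(iii) Every cell $\tau$ contains a simplex $\tau'$ of the same dimension, and $T_{\tau'}=T_\tau$. This gives injectivity. If $\dim\tau=q-1$, then $Z'_{\tau'}\to Z_\tau$ is proper and surjective. It pulls $D(b,\omega)$ back to $D(b,\pi^*\omega)$, since both divisors are defined by the same monomials. Numerical triviality descends along proper surjections.
\end{proof}

\subsection{Rational coefficients}

Let $E$ be $\QQ_\ell$, $W[1/p]$, or $k$, according as the realization is \'etale, crystalline, or de Rham. The weight spectral sequence of $Z'$ is
\[
E_1^{-r,q+r}=\bigoplus_{j\ge\max(0,-r)}H^{q-r-2j}\bigl(Z'^{(r+2j)},E\bigr)\ \Longrightarrow\ H^q\otimes E .
\]
Its differential $d_1$ is a signed sum of restriction and Gysin maps, and it degenerates at $E_2$. For these facts see \cite{Nakayama} in the \'etale case, \cite{Mokrane,Nkk05} in the crystalline case, and \cite{FN} together with the Lefschetz principle in the de Rham case.

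The bottom row is the cochain complex of $\fZ'$, and the edge map $E_2^{q,0}\to H^q\otimes E$ is $\iota$. So $\iota\otimes E$ is injective for $Z'$. By Lemma~\ref{lem:blowup}, it is injective for $Z$.

The opposite edge map $H^q\otimes E\to E_1^{-q,2q}=H^0(Z'^{(q)},E)$ is the residue. By degeneration, its image is the kernel of $d_1$. In the notation of Proposition~\ref{prop:ss}, and up to signs, $d_1$ sends a cochain $c$ to $\delta c$ and the cycle classes of the $D_\tau$. The cycle class map embeds the space of divisors modulo numerical equivalence, tensored with $E$, in $H^2$. Hence the image of the residue of $Z'$ is $X^q(Z')\otimes E$.

By Lemma~\ref{lem:blowup}, the image of the residue of $Z$ is therefore a subspace of $X^q(Z)\otimes E$ of dimension
\[
\rank X^q(Z')=\rank Y_q(Z')=\rank Y_q(Z)\ge\rank X^q(Z).
\]
Here we have also used Propositions~\ref{prop:ss} and~\ref{prop:positive}. So equality holds, and the image is all of $X^q(Z)\otimes E$. With Proposition~\ref{prop:positive}, this proves Theorem~\ref{thm:B}(i).

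We have also proved the de Rham case of (ii). For $\Lambda=\ZZ_\ell$ or $W$, we have shown that the images of $\res$ and $\iota^\vee$ are submodules of finite colength in $X^q\otimes\Lambda$ and $Y_q\otimes\Lambda$.

\subsection{Integral coefficients}

\begin{lemma}\label{lem:almost}
For all but finitely many $\ell$, the images of $\res$ and $\iota^\vee$ are $X^q\otimes\ZZ_\ell$ and $Y_q\otimes\ZZ_\ell$.
\end{lemma}

\begin{proof}
After inverting one integer, $\pi^*$ identifies $X^q(Z)$ with $X^q(Z')$. It likewise identifies $H^q(\fZ,\ZZ)$ with $H^q(\fZ',\ZZ)$, compatibly with their maps to $H^q(Z'_\et,\ZZ)$, through which $\iota$ factors. We may therefore assume $Z=Z'$.

Spread $Z$ out to a projective strictly semistable scheme over an integral scheme $B$ of finite type over $\ZZ$, with logarithmic structure given by $\NN\to\cO_B$, $1\mapsto0$. We may assume that the strata are smooth over $B$ with geometrically connected fibers.

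Over $B[1/\ell]$, form $\Psi$ with coefficients $\ZZ/\ell^n$ by adjoining the $\ell$-power roots of the generator of $\NN$. Its cohomology sheaves are $\ext^s\cF\otimes\ZZ/\ell^n(-s)$. By \eqref{eqn:ssres} and smooth and proper base change, their higher direct images on $B[1/\ell]$ are locally constant and commute with base change. The same then holds for $\Psi$. Numerical triviality of a divisor is also constant in a smooth projective family. So we may replace $Z$ by the fiber over a closed point of $B$.

Now $Z$ and its strata are defined over a finite field. Let $\Phi$ be the Frobenius. By the theorems of Gabber \cite{Gabber} and Deligne \cite{Deligne}, for almost all $\ell$:
\begin{itemize}
\item the groups $H^i(Z^{(j)},\ZZ_\ell)$ are torsion-free;
\item $\Phi-1$ is invertible on $H^i(Z^{(j)},\ZZ_\ell(m))$ whenever $i\ne2m$ and $|m|\le q$.
\end{itemize}
The second statement holds because the determinant is a nonzero rational number independent of $\ell$. Invertibility passes to $\Phi$-stable subquotients. Fix such an $\ell$.

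Consider the spectral sequence
\[
E_2^{r,s}=H^r(Z,\ext^s\cF\otimes\ZZ_\ell)(q-s)\ \Longrightarrow\ H^{r+s}(q).
\]
An element $\omega\in X^q\otimes\ZZ_\ell\subset E_2^{0,q}$ is fixed by $\Phi$. We must show that every $d_r\omega$ vanishes. By \eqref{eqn:ssres}, the target of $d_r$ is filtered by subquotients of groups $H^i(Z^{(j)},\ZZ_\ell(r-1))$ with $i\le r$. If $r\ge3$, then $i\ne2(r-1)$, so the target has no nonzero invariants.

For $r=2$, the same reasoning shows that the invariants of the target inject into $H^2(Z^{(q-1)},\ZZ_\ell(1))$, which is torsion-free. But $d_2\omega$ is torsion, because a nonzero multiple of $\omega$ is a residue. So $d_2\omega=0$ as well, and $\omega$ is a residue.

Next consider the maps
\[
H^q(\fZ,\ZZ/\ell^n)\to H^q(Z_\et,\ZZ/\ell^n)\to H^q(Z,\Psi).
\]
They are edge maps for the resolution $\cC^\bullet$ and for the canonical filtration of $\Psi$. Their kernels are filtered by subquotients of groups $H^i(Z^{(j)},\ZZ/\ell^n(-s))$ with $i,s\ge0$ and $i+s>0$. These have no nonzero invariants, while $\Phi$ acts trivially on $H^q(\fZ,\ZZ/\ell^n)$. So the composition is injective.

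It follows that $\iota:H^q(\fZ,\ZZ_\ell)\to H^q$ is injective modulo $\ell^n$ for every $n$. A map of finitely generated $\ZZ_\ell$-modules with this property is split injective. Hence $\iota^\vee$ is surjective.
\end{proof}

\begin{lemma}\label{lem:p}
In the crystalline realization, the images of $\res$ and $\iota^\vee$ are obtained by extension of scalars from $\ZZ_p$-lattices in $X^q\otimes\ZZ_p$ and $Y_q\otimes\ZZ_p$.
\end{lemma}

\begin{proof}
Let $\Fr$ be the Frobenius of $W$. Since $k$ is algebraically closed, a lattice $M$ with $\Fr M=M$ is spanned by its fixed vectors. As $\Fr$ preserves colength, either of the inclusions $\Fr M\subset M$ and $M\subset\Fr M$ implies equality.

Let $\varphi$ be the crystalline Frobenius. The absolute Frobenius of $Z$ acts on $\cF$ by multiplication by $p$. By functoriality,
\[
\varphi\circ\iota=\iota\circ\Fr,\qquad\res\circ\,\varphi=p^q\,\Fr\circ\res .
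\]
The lattice dual to the image of $\iota^\vee$ consists of those $c\in H^q(\fZ,W[1/p])$ for which $\iota(c)$ lies in $H^q/\text{torsion}$. By the first identity, $\Fr$ carries this lattice into itself.

For $M=\res(H^q)$, we use that $Z'$ is of Cartier type. Frobenius therefore identifies its crystalline complex $K$ over $W$, semilinearly, with the d\'ecalage $\mathrm L\eta_pK$ \cite[2.24--2.25]{HK}. On a torsion-free representative, the latter is the subcomplex with terms $\{x\in p^iK^i: dx\in p^{i+1}K^{i+1}\}$. This subcomplex contains $p^q$ times the canonical truncation $K_{\le q}$. Hence $p^qH^q\subset\varphi H^q$. Applying $\res$ gives $p^qM\subset p^q\,\Fr M$, so $M\subset\Fr M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}(ii)]
By Lemma~\ref{lem:p}, the images of $\res$ determine a lattice in $X^q\otimes\ZZ_\ell$ for every prime $\ell$, including $\ell=p$. By Lemma~\ref{lem:almost}, it is the whole of $X^q\otimes\ZZ_\ell$ for almost all $\ell$. These lattices are therefore the completions of a unique subgroup of finite index $X_\circ\subset X^q$. The same argument gives $Y_\circ$.

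If $k=\mathbf C$, the comparison theorem of \cite{KN} identifies the \'etale $H^q$ with the Betti $H^q$ tensored with $\ZZ_\ell$, compatibly with $\res$ and $\iota$. So the Betti images have the same completions as $X_\circ$ and $Y_\circ$ at every prime, and are equal to them.
\end{proof}

\section{Picard--Lefschetz theory}\label{sec:PL}

\begin{corollary}\label{cor:weights}
Let $Z\to S$ be a projective degeneration, let $q\ge1$, and take a realization with $\Lambda$ torsion-free. For positive $u_1,\dots,u_q$, the operator $N_{u_1}\cdots N_{u_q}$ on $H^q\otimes\QQ$ has kernel $\ker(\res)$, image $\image(\iota)$, and rank $b_q(\fZ)=\dim H^q(\fZ,\QQ)$. For every positive $u$, the subspaces
\[
\image(\iota)\subset\ker(\res)\subset H^q\otimes\QQ
\]
are the steps $0$, $2q-1$, and $2q$ of the monodromy filtration of $N_u$ centered at $q$. Moreover, $N_u$ has exactly $b_q(\fZ)$ Jordan blocks of size $q+1$.
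\end{corollary}

\begin{proof}
By Theorems~\ref{thm:A} and~\ref{thm:B}, the operator is the composition of the surjection $\res$, an isomorphism given by the pairing, and the injection $\iota$. Since $N_u\iota=0$, we have $N_u^{q+1}=0$. The steps $0$ and $2q-1$ of the monodromy filtration are then the image and the kernel of $N_u^q$.
\end{proof}

If $Z$ is strictly semistable, these subspaces are also the steps $0$, $2q-1$, and $2q$ of the weight filtration. The corollary then says that $N^q:\operatorname{gr}_{2q}H^q\to\operatorname{gr}_0H^q$ is an isomorphism, both $\ell$-adically and $p$-adically. Projectivity cannot be replaced by properness: there is a proper strictly semistable surface whose weight spectral sequence has $E_2^{-1,2}=0$ and $E_2^{1,0}\ne0$ (see \cite[\S3]{Nkk26}).

Now let $Z$ be any degeneration of pure dimension $d$. The $d$-cells $\sigma$ correspond to the zero-dimensional strata. After a choice of orientations, each gives a class $\delta_\sigma\in H^d$, the image under $\iota$ of its indicator cochain. Theorem~\ref{thm:A} becomes a Picard--Lefschetz formula in dimension $d$:
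\[
(\gamma_{u_1}-1)\cdots(\gamma_{u_d}-1)\,\alpha=\pm\sum_\sigma V_\sigma(u_1,\dots,u_d)\,(\res\alpha)_\sigma\,\delta_\sigma .
\]
In the Betti realization, $(\res\alpha)_\sigma$ is the integral of $\alpha$ over the vanishing torus at the point $Z_\sigma$.

\begin{example}
Let $Z$ be a logarithmic curve. A $1$-form assigns an integer to each oriented edge of the dual graph, and it is balanced exactly when it is a cycle. So $X^1=Y_1=H_1(\fZ,\ZZ)$, and \eqref{eqn:pairing} is the edge length pairing. This is the monodromy pairing of the logarithmic Jacobian in \cite{Wise}.
\end{example}

\begin{example}
Let $A$ be a logarithmic abelian variety over $S$, with character lattice $X$, period lattice $Y$, and abelian part $B$. Let $\langle\ ,\ \rangle_A:X\times Y\to P$ be its monodromy pairing in the sense of \cite{Wise}.

Let $Z$ be a projective saturated model of $A$, associated with a $Y$-periodic decomposition of $\Hom(X,\RR)$ into polytopes. Mumford's construction \cite{Mumford} provides one after base change along a suitable multiple of any positive $u$, and these base changes determine $\langle\ ,\ \rangle_A$. Then $\fZ$ is the torus $\Hom(X,\RR)/Y$, so $Y_q=\ext^qY$.

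Each element of $\ext^qX$ is a translation invariant form on $\fZ$. It is balanced, because $Z_\tau$ is a toric bundle over $B$, on which the divisor of a character is linearly equivalent to a pullback from $\operatorname{Pic}^0(B)$. The subgroup $\ext^qX\subset X^q$ is saturated, as one sees on a cell of top dimension. It has full rank by Theorem~\ref{thm:B}. Hence $X^q=\ext^qX$.

At $(u,\dots,u)$, the pairing is $q!$ times the integral of a form over a cycle. Therefore
\[
\langle x_1\wedge\dots\wedge x_q,\ y_1\wedge\dots\wedge y_q\rangle(u,\dots,u)=q!\,\det\bigl(u\langle x_i,y_j\rangle_A\bigr).
\]
For $q=1$, the pairing \eqref{eqn:pairing} is exactly $\langle\ ,\ \rangle_A$.
\end{example}

\end{document}
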